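\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Asymptotics for the heat kernel in domains with conical scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(t,x,y)$ be the heat kernel of Brownian motion killed upon leaving a domain $\Omega\subseteq\RR^n$. We prove that if the rescaled process has any nonzero limit, then $p$ is asymptotic, as $t\to\infty$, to the reproducing kernel of a finite dimensional space of harmonic functions for the weight $e^{-|z|^2/2t}$. No boundary regularity, rate of convergence or decomposition into branches is assumed. For an arbitrary domain, we give a necessary and sufficient condition for the corresponding approximation by local harmonic functions to hold in the weighted norm. We deduce the asymptotics of the survival probability, recover the theorem on multicone domains with arbitrary openings, and exhibit a simply connected planar domain, asymptotic to a double cone, in which Davies' ratio limit does not exist.
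\end{abstract}

\maketitle

\section{Introduction}

Fix a domain $\Omega\subseteq\RR^n$, $n\ge2$, with no assumption on its boundary, and let $T$ be the first time a Brownian motion $B$ leaves it. The transition density $p(t,x,y)$ of the motion killed at $T$ is the Dirichlet heat kernel of $\frac12\Delta$ in $\Omega$. We extend it by zero and write $P_t$ for the associated semigroup on $L^2(\RR^n)$.

The exact behaviour of $p$ for large $t$ is known in cones \cite{BS}, in exterior domains \cite{CMS00,CGQ}, and in Benedicks domains with two minimal harmonic functions \cite{CMS03}. Collet, Duarte, Mart\'inez, Prat-Waldron and San Mart\'in \cite{CDMPS} treated multicone domains, which coincide outside a bounded set with finitely many disjoint Lipschitz cones. They proved that
\begin{equation}\label{eq:old}
\lim_{t\to\infty}t^{1+\alpha}p(t,x,y)=\frac1{2^\alpha\Gamma(1+\alpha)}\sum_{l\in\mathcal M}u_l(x)u_l(y),
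\end{equation}
where $\mathcal M$ labels the cones with the least character $\alpha$ and $u_l$ is the minimal harmonic function attached to the $l$-th cone. For inner uniform domains \cite{GS} and for connected sums of uniform ends \cite{DS} there are two-sided estimates, which determine $p$ up to a bounded factor. For curved wedges the decay exponent is computed in \cite{Kr}. On manifolds without boundary, exact asymptotics are available for smooth asymptotically conic metrics \cite{Sh} and under nonnegative Ricci curvature \cite{PL,Xu}. We show that \eqref{eq:old} is a case of a formula which needs only the existence of a scaling limit, and we then determine exactly how far that formula extends. We begin with the relevant notions.

The heat kernel of $\Omega/R$ is $p_R(t,x,y)=R^np(R^2t,Rx,Ry)$. A \emph{blow-down} of $\Omega$ is a limit $q$ of $p_{R_k}$, in the sense of distributions, along a sequence $R_k\to\infty$. Every such sequence has a convergent subsequence (Lemma \ref{le:compact}). We write $Q_t$ for the operator with kernel $q(t,\cdot,\cdot)$. A \emph{cone} is a Borel set invariant under all dilations. We say that $q$ is \emph{scale invariant on the cone $Z$} if every $Q_t$ preserves $L^2(Z)$ and, for all $t,\lambda>0$,
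\[
q(t,x,y)=\lambda^nq(\lambda^2t,\lambda x,\lambda y)\qquad\text{for a.e. }(x,y)\in Z\times Z .
\]

We say that $\Omega$ \emph{has a scaling limit} if $p_R(1,\cdot,\cdot)$ converges in the sense of distributions, as $R\to\infty$, to a nonzero kernel. By scaling, there is then a single blow-down $q$, and it is scale invariant on $\RR^n$. We do not require $q$ to be the heat kernel of an open set; in general such limits are relaxed Dirichlet problems in the sense of \cite{DM}. Let $\kappa\ge0$ be the least degree of a nonzero homogeneous function $v\in L^2_\loc$ with $Q_tv=v$ for all $t$, and let $m$ be the dimension of the space of such functions of degree $\kappa$. Lemma \ref{le:ground} shows that $\kappa$ exists and that $m$ is finite. We call $\alpha=\kappa+n/2-1$ the \emph{character} and $m$ the \emph{multiplicity}. If $q$ is the heat kernel of a cone whose opening has first Dirichlet eigenvalue $\lambda^1$, then $\alpha=(\lambda^1+(n/2-1)^2)^{1/2}$, as in \cite{CDMPS}, and $m$ is the multiplicity of $\lambda^1$.

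Let $\BB_R$ be the ball of radius $R$ about the origin. Let $\HH(R)$ be the space of $u\in L^2(\BB_R)$ that vanish off $\Omega\cap\BB_R$, are harmonic in $\Omega\cap \BB_R$, and satisfy $\chi u\in H^1_0(\Omega)$ for all $\chi\in C_c^\infty(\BB_R)$. The last condition is the weak form of $u=0$ on $\partial\Omega$. Let $\HH(\infty)$ consist of the functions whose restriction to each $\BB_R$ lies in $\HH(R)$. Finally, put
\[
\gamma_t(z)=e^{-|z|^2/2t},\qquad \langle f,g\rangle_t=\int fg\,\gamma_t\,dz,\qquad \|f\|_t^2=\langle f,f\rangle_t,\qquad W_t^x=\frac{p(t,x,\cdot)}{\gamma_t}.
\]

\begin{theorem}\label{th:main}
Let $\Omega$ have a scaling limit, with character $\alpha$ and multiplicity $m$. Then
\[
\HH=\Big\{u\in\HH(\infty):\ \int_{\BB_R}u^2=O(R^{2+2\alpha+\e})\text{ for every }\e>0\Big\}
\]
has dimension $m$. Given a basis $u_1,\dots,u_m$ of $\HH$, set
\[
M(t)_{ij}=\int_\Omega u_i(z)u_j(z)e^{-|z|^2/2t}dz,\qquad K_t(x,y)=\sum_{i,j=1}^m\big(M(t)^{-1}\big)_{ij}u_i(x)u_j(y).
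\]
Then, uniformly for $x,y$ in compact subsets of $\Omega$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\frac{p(t,x,y)}{K_t(x,y)}=1,\qquad \lim_{t\to\infty}\frac{\|W_t^x-K_t(x,\cdot)\|_t}{\|W_t^x\|_t}=0 .
\end{equation}
Moreover, $t\mapsto p(t,x,y)$ is regularly varying with index $-(1+\alpha)$.
\end{theorem}

In particular, $t^{1+\alpha}p$ has a finite limit on $\Omega\times\Omega$ if and only if the matrix $t^{1+\alpha}M(t)^{-1}$ converges. For $m=1$ the formula is
\begin{equation}\label{eq:one}
p(t,x,y)\sim\frac{u(x)u(y)}{\int_\Omega u(z)^2e^{-|z|^2/2t}dz}.
\end{equation}
The theorem applies, for instance, to every star-shaped domain that contains an open cone, and \eqref{eq:one} holds in every convex domain that contains one. It also gives \eqref{eq:old} without regularity of the openings (Corollary \ref{co:multi}).

\begin{theorem}\label{th:exit}
In the setting of Theorem \ref{th:main}, uniformly for $x$ in compact subsets of $\Omega$,
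\[
\int\big|p(t,x,z)-K_t(x,z)\gamma_t(z)\big|\,dz=o\big(\PP_x(T>t)\big).
\]
Hence $\PP_x(T>t)\sim\int K_t(x,z)\gamma_t(z)\,dz$. This function of $t$ is regularly varying with index $-\kappa/2$. If $m=1$, the law of $B_t/\sqrt t$ given $T>t$ converges in total variation to the law with density proportional to $v\gamma_1$, where $v\ge0$ is the $Q$-invariant function of degree $\kappa$.
\end{theorem}

We now drop every assumption on $\Omega$. For $A\geq1$, let $K_{t,A}$ be the reproducing kernel of $\HH(A\sqrt t)$ for the product $\langle\cdot,\cdot\rangle_t$. Fix $o\in\Omega$ and consider two conditions.
\begin{itemize}
\item[(D)] $\inf_{t\ge1}p(2t,o,o)/p(t,o,o)>0$.
\item[(C)] Whenever $p_{R_k}\to q$ and the law of $B_{R_k^2}/R_k$ under $\PP_o(\,\cdot\mid T>R_k^2)$ converges weakly to a probability $\mu$, the kernel $q$ is scale invariant on a cone $Z$ with $\mu(Z)=1$.
\end{itemize}
Condition (C) concerns only the part of each blow-down that the surviving paths reach. The cone and its character may change with the sequence.

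\begin{theorem}\label{th:iff}
Let $\Omega$ be any domain. Then
\begin{equation}\label{eq:iff}
\lim_{A\to\infty}\limsup_{t\to\infty}\frac{\|W_t^o-K_{t,A}(o,\cdot)\|_t}{\|W_t^o\|_t}=0
\end{equation}
if and only if {\rm(D)} and {\rm(C)} hold. In that case, for every compact $\KK\subset\Omega$ there is a constant $C$ such that
\begin{equation}\label{eq:point}
\limsup_{t\to\infty}\sup_{x,y\in\KK}\Big|\frac{K_{t,A}(x,y)}{p(t,x,y)}-1\Big|\le Ce^{-A^2/100},\qquad A\ge1 .
\end{equation}
\end{theorem}

We do not claim that \eqref{eq:point} alone implies (C).

Davies \cite{Da} conjectured that $p(t,x,y)/p(t,o,o)$ always converges. The conjecture holds in multicone and Benedicks domains \cite{CDMPS,CMS03}, and by \eqref{eq:one} it holds whenever $m=1$. Kozma \cite{Ko} disproved it for graphs and Li \cite{BL} for complete surfaces, both by letting two regions dominate in turn. The same mechanism operates in the plane, even though the exponents of the two ends stay equal. Thus the matrix $M(t)$ cannot be replaced by a scalar multiple of a fixed matrix.

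\begin{theorem}\label{th:example}
There is a simply connected planar domain with real analytic boundary, whose scaling limit is the double cone $\{|x_2|<|x_1|\}$, in which
\[
2\pi t^3p(t,x,y)=e^{\omega(t)}u_+(x)u_+(y)+e^{-\omega(t)}u_-(x)u_-(y)+o(1),\qquad\omega(t)=\tfrac12\sin(2\log\log t),
\]
for two positive harmonic functions $u_\pm$. For suitable $x,y$, the ratio $p(t,x,x)/p(t,y,y)$ has no limit.
\end{theorem}

Several of our tools are borrowed. Self-similar variables go back to \cite{EK} and were applied to wedges in \cite{Kr}. The weighted integral $\|W_t^x\|_t^2$ is the one studied in \cite{Gr}. The symmetry in Lemma \ref{le:sym} is a form of Appell's transformation. Lemma \ref{le:cones} is a Poincar\'e--Perron argument of the kind used for tangent cones in \cite{Si}. The idea that time differences lower the growth of an ancient solution appears in \cite{CM}.

Section \ref{se:prelim} collects compactness results and estimates valid in any domain. Section \ref{se:cone} describes the positive solutions of a scale invariant limit. Theorem \ref{th:iff} is proved in Section \ref{se:general}, Theorem \ref{th:main} in Section \ref{se:limit}, and Theorem \ref{th:exit} in Section \ref{se:exit}. Section \ref{se:examples} contains the examples.

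\section{Preliminary results}\label{se:prelim}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\RR^n)$, and $p^0$ for the free heat kernel. The set $\KK\subset\Omega$ is compact and contains $o$; constants may depend on it. In the first two lemmas, $\Omega_k$ are arbitrary open sets with heat kernels $p_k$ and semigroups $P^k_t$.

\begin{lemma}\label{le:compact}
Along a subsequence, $p_k(t,\cdot,\cdot)\to q(t,\cdot,\cdot)$ in $L^2_\loc(\RR^{2n})$, locally uniformly in $t>0$, and $0\le q\le p^0$. The operators $Q_t$ form a self-adjoint contraction semigroup. As $t\downarrow0$ they converge strongly to an operator $\Pi$ of multiplication by an indicator function. If $\A$ is the generator of $Q$ on $\Pi L^2$, then for $f\in L^2$ and $t>0$,
\[
P^k_tf\to Q_tf,\qquad \tfrac12\Delta P^k_tf\to\A Q_tf,\qquad \nabla P^k_tf\rightharpoonup\nabla Q_tf\qquad\text{in }L^2 .
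\]
\end{lemma}

\begin{proof}
The spectral theorem and $p_k\le p^0$ give
\begin{equation}\label{eq:spec}
\|\nabla p_k(t,x,\cdot)\|\le Ct^{-1/2-n/4},\qquad|\partial_tp_k(t,x,y)|\le Ct^{-1-n/2}.
\end{equation}
By symmetry, the theorems of Rellich and Arzel\`a--Ascoli yield the subsequence. Gaussian domination gives $P^k_t\to Q_t$ strongly, and hence the semigroup law. The other two limits follow from $\|\partial_t^2P^k_t\|\le Ct^{-2}$ and $\|\nabla P_t^k\|\le Ct^{-1/2}$. The self-adjoint operators $Q_t$ increase as $t\downarrow0$, so they converge strongly to an orthogonal projection $\Pi$ with $\Pi Q_t=Q_t$. Since $q\le p^0$, we have $|\Pi f|\le|f|$ for all $f$. So $\Pi$ commutes with multiplication by indicators, and is itself of that form.
\end{proof}

We shall use two standard facts about $u\in\HH(R)$ and $\chi\in C_c^\infty(\BB_R)$. The first is Caccioppoli's inequality $\|\chi\nabla u\|\le2\|u\nabla\chi\|$, which shows that $\HH(R)$ is closed in $L^2(\BB_R)$. The second is that $\chi u$ lies in the domain of the Dirichlet Laplacian, so that
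\begin{equation}\label{eq:duhamel}
P_t(\chi u)-\chi u=\frac12\int_0^tP_sf\,ds,\qquad f=u\Delta\chi+2\nabla\chi\cdot\nabla u .
\end{equation}

Suppose $p_k\to q$, and let $\HH_k(R)$ be the space $\HH(R)$ of $\Omega_k$. Call $h\in L^2_\loc$ \emph{$q$-harmonic} (along this sequence) if, for every $R$, its distance to $\HH_k(R)$ in $L^2(\BB_R)$ tends to zero. For the constant sequence $\Omega_k=\Omega$, this means $h\in\HH(\infty)$. Polynomial growth will refer to the norms in $L^2(\BB_R)$.

\begin{lemma}\label{le:harm}
\begin{enumerate}
\item[(i)] Let $F=Q_\tau f$ with $f\in L^2$ and $\tau>0$. Let $G$ be of the same form, or let $G$ be $q$-harmonic, in which case we put $\A G=0$. Then $G\in H^1_\loc$ and, for $\rho\in C_c^\infty(\RR^n)$,
\begin{equation}\label{eq:green}
\int\rho\,(G\A F-F\A G)=-\frac12\int\nabla\rho\cdot(G\nabla F-F\nabla G).
\end{equation}
\item[(ii)] Let $h$ be $q$-harmonic. If $h$ has polynomial growth, or if $0\le h\le Ce^{C|x|^2}$, then $Q_th=h$ for all $t$.
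\item[(iii)] If $h$ has polynomial growth and $Q_th=h$ for all $t$, then $h$ is $q$-harmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The identity holds for the approximating functions, because their products with $\rho$ lie in $H_0^1(\Omega_k)$. These functions converge strongly and their gradients converge weakly on the support of $\rho$, by Lemma \ref{le:compact} or Caccioppoli's inequality.

(ii) In the same way, \eqref{eq:duhamel} passes to the limit. Take $\chi=1$ on $\BB_R$, supported in $\BB_{2R}$, with derivatives bounded uniformly in $R\geq1$. Then $f=0$ on $\BB_R$ and $\|f\|\le C\|h\|_{L^2(\BB_{3R})}$. Let $R\to\infty$ and use $q\le p^0$. We get $Q_th=h$ for all $t$ in the first case. In the second case we get it for small $t$, and then for all $t$ by Tonelli's theorem.

(iii) Fix $R$. Let $h_L=h\ind_{\BB_L}$ and $w_k=\int_1^2P^k_\tau h_L\,d\tau$, so that $\frac12\Delta w_k=(P_2^k-P_1^k)h_L$ in $\Omega_k$. Let $z_k\in H_0^1(\Omega_k\cap\BB_R)$ solve $\Delta z_k=\Delta w_k$. Then $w_k-z_k\in\HH_k(R)$, and Poincar\'e's inequality in $\BB_R$ gives
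\[
\limsup_k\|w_k-z_k-h\|_{L^2(\BB_R)}\le C_R\sup_{1\le\tau\le2}\|Q_\tau h_L-h\|_{L^2(\BB_R)} .
\]
The right side tends to zero as $L\to\infty$.
\end{proof}

\subsection{Self-similar variables}

Set $J_t^\pm f(y)=t^{n/4}e^{\pm|y|^2/4}f(\sqrt t\,y)$. Then $\|J_t^-f\|=\|f\|_t$ and $\langle J_t^+f,J_t^-g\rangle=\int fg$. For $t'>t$, define
\[
S(t',t)=J_{t'}^+P_{t'-t}(J_t^+)^{-1},\qquad\text{so that}\qquad S(t',t)^*=J_t^-P_{t'-t}(J_{t'}^-)^{-1}.
\]
The kernel of $S(\lambda t,t)$ is
\begin{equation}\label{eq:kernelS}
\lambda^{n/4}e^{(|y'|^2-|y|^2)/4}\,p_{\sqrt t}(\lambda-1,\sqrt\lambda\,y',y).
\end{equation}
With $p^0$ in place of $p_{\sqrt t}$ this is Mehler's kernel, whose operator norm is $\lambda^{-n/4}$. So \eqref{eq:kernelS} is bounded by
\begin{equation}\label{eq:mehler}
c_\lambda\exp\Big(-\frac{(\lambda+1)(|y|^2+|y'|^2)-4\sqrt\lambda\,y\cdot y'}{4(\lambda-1)}\Big)\le c_\lambda\exp\Big(-\frac{\sqrt\lambda-1}{4(\sqrt\lambda+1)}\big(|y|^2+|y'|^2\big)\Big).
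\end{equation}

Put $\psi_x(t)=J_t^+p(t,x,\cdot)=J_t^-W_t^x$. Then $\psi_x(t')=S(t',t)\psi_x(t)$, and $\|\psi_x(t)\|=\|W_t^x\|_t$ is nonincreasing. The function $N(t)=p(t,o,o)^{1/2}$ is also nonincreasing. The interior parabolic Harnack inequality gives
\begin{equation}\label{eq:harnack}
p(t,x,z)\le Cp(t+1,x',z),\qquad t\ge1,\ x,x'\in\KK,\ z\in\Omega .
\end{equation}
In particular, $p(t,x,y)\asymp N(t)^2$ for $x,y\in\KK$ and $t\ge3$.

\begin{lemma}\label{le:doubling}
Condition {\rm(D)} holds if and only if $\|\psi_o(t)\|\le C\|\psi_o(2t)\|$ for all $t\ge1$. In that case, for $x\in\KK$ and $t\ge8$, we have $\|\psi_x(t)\|\asymp N(t)$ and
\begin{equation}\label{eq:gauss}
p(t,x,z)\le Ct^{-n/4}N(t)e^{-|z|^2/3t},\qquad z\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Note that $N(2t)=\|p(t,o,\cdot)\|\le\|\psi_o(t)\|$. Split $\psi_o(t)$ into its parts inside and outside a large ball, and apply \eqref{eq:mehler} to the second part. For every $\e>0$ we obtain
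\begin{equation}\label{eq:split}
\|\psi_o(2t)\|\le\e\|\psi_o(t)\|+C_\e N(2t).
\end{equation}
If $\|\psi_o(t)\|\le C\|\psi_o(2t)\|$, taking $\e=1/2C$ gives $\|\psi_o(2t)\|\le C'N(2t)$. Then $N(2t)\le C^2\|\psi_o(4t)\|\le C''N(4t)$, which is (D). Conversely, under (D) and for small $\e$, the function $\varphi=\|\psi_o\|/N$ satisfies $\varphi(2t)\le\frac12\varphi(t)+C_\e$. So $\varphi$ is bounded on $[1,\infty)$, and $\|\psi_o\|\asymp N$ is doubling.

Next, \eqref{eq:mehler} with $\lambda=9$ gives $\psi_o(t)(y)\le C\|\psi_o(t/9)\|e^{-|y|^2/8}$. This says that $p(t,o,z)\le Ct^{-n/4}N(t)e^{-3|z|^2/8t}$ for $t\ge9$. Now \eqref{eq:harnack} gives \eqref{eq:gauss}, and hence $\|\psi_x(t)\|\le CN(t)$. The reverse bound follows from $\|\psi_x(t)\|^2\ge p(2t,x,x)$.
\end{proof}

Assume (D), and choose $\beta\ge n/4$ with $N(s)\le C(t/s)^\beta N(t)$ for $1\le s\le t$. Given $R_k\to\infty$ and $x_k\in\KK$, set
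\[
\Phi_k(t,z)=\frac{R_k^{n/2}}{N(R_k^2)}\,p(R_k^2t,x_k,R_kz),\qquad\text{so that}\qquad J_t^+\Phi_k(t)=\frac{\psi_{x_k}(R_k^2t)}{N(R_k^2)} .
\]
These functions solve the Dirichlet heat equation in $\Omega/R_k$. By \eqref{eq:gauss} they are at most $Ct^{-n/4}\max(1,t^{-\beta})e^{-|z|^2/3t}$ when $R_k^2t\ge8$. As in Lemma \ref{le:compact}, along a subsequence $p_{R_k}\to q$ and $J_t^+\Phi_k(t)\to J_t^+\Phi(t)$ in $L^2$, locally uniformly in $t>0$. We call $\Phi$ a \emph{profile}. It is nonnegative and nonzero, obeys the same Gaussian bound, and satisfies
\begin{equation}\label{eq:profile}
\Phi(t)=Q_{t-s}\Phi(s)\quad(t>s>0),\qquad\|J_t^+\Phi(t)\|\le Ct^{-\beta}\quad(t\le1).
\end{equation}
Let $\Phi^o$ be the profile for $x_k=o$ along the same sequence. By \eqref{eq:harnack},
\begin{equation}\label{eq:compare}
\Phi\le C\Phi^o .
\end{equation}
Along this sequence, the law $\mu$ in (C) has density proportional to $\Phi^o(1)$.

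\section{Asymptotics in a scale invariant limit}\label{se:cone}

Let $q$ be a blow-down that is scale invariant on a cone $Z$. In this section we replace $Q_t$ by $Q_t\ind_Z$, which is scale invariant on $\RR^n$ and still satisfies \eqref{eq:green}. For $\lambda>1$, the operator
\[
S_\lambda=J_{\lambda t}^+Q_{(\lambda-1)t}(J_t^+)^{-1}
\]
does not depend on $t$, and $S_\lambda S_{\lambda'}=S_{\lambda\lambda'}$. Its kernel is nonnegative and bounded by Mehler's kernel. So $S_\lambda$ is a Hilbert--Schmidt operator of norm at most $\lambda^{-n/4}$, and it is norm continuous in $\lambda$.

\begin{lemma}\label{le:sym}
Each $S_\lambda$ is self-adjoint.
\end{lemma}

\begin{proof}
Let $f_1,f_2\in C_c(\RR^n)$ and $F_i=e^{-|y|^2/4}f_i$. For $s>0$ put
\[
a_i(s)=e^{-|y|^2/4}S_{e^s}f_i=e^{ns/4}(Q_{e^s-1}F_i)(e^{s/2}\,\cdot).
\]
By scale invariance, $a_i(s)$ lies in the range of $Q_{1-e^{-s}}$, and the chain rule gives
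\[
\partial_sa_i=\A a_i+\tfrac12y\cdot\nabla a_i+\tfrac n4a_i\qquad\text{in }L^2_\loc .
\]
Apply \eqref{eq:green} with $\rho=\chi e^{|y|^2/2}$, where $\chi\in C_c^\infty$. The terms containing $y\rho$ cancel. Writing $a_1=a_1(\sigma)$ and $a_2=a_2(s-\sigma)$, we get
\[
\frac d{d\sigma}\int\rho\,a_1a_2=-\frac12\int e^{|y|^2/2}\nabla\chi\cdot(a_2\nabla a_1-a_1\nabla a_2),\qquad0<\sigma<s .
\]
Since $q\le p^0$ and $e^s/(e^s-1)>1$, the functions $e^{|y|^2/2}a_i$ have Gaussian decay. Also $\nabla a_i\in L^2$. Both bounds are locally uniform in time. Letting $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$, we find that $\langle S_{e^\sigma}f_1,S_{e^{s-\sigma}}f_2\rangle$ is constant for $\sigma\in(0,s)$. As $\sigma\downarrow0$, $S_{e^\sigma}f_i\rightharpoonup\Pi f_i$. Moreover $\Pi S_{e^s}f_i=S_{e^s}f_i$, because $\Pi$ is a multiplication operator that fixes $a_i(s)$. Comparing the limits at the two endpoints gives $\langle f_1,S_{e^s}f_2\rangle=\langle S_{e^s}f_1,f_2\rangle$.
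\end{proof}

Consequently $S_\lambda=\sum_i\lambda^{-\nu_i}\phi_i\otimes\phi_i$, where the $\phi_i$ are orthonormal, $\nu_i\ge n/4$, and each bounded interval contains finitely many $\nu_i$. A nonzero $\phi\in L^2$ with $S_\lambda\phi=\lambda^{-\nu}\phi$ for all $\lambda$ will be called an \emph{eigenfunction of exponent} $\nu$.

\begin{lemma}\label{le:ground}
Let $\phi\ge0$ be an eigenfunction of exponent $\nu$.
\begin{enumerate}
\item[(i)] Every eigenfunction of smaller exponent vanishes a.e.\ on $\{\phi>0\}$.
\item[(ii)] The function $v=e^{|y|^2/4}\phi$ is locally bounded and homogeneous of degree $d=2\nu-n/2$, and $Q_tv=v$ for all $t$.
\end{enumerate}
If $Q\neq0$, the eigenspace $\VV$ of least exponent consists of the functions $e^{-|y|^2/4}v$ with $v$ invariant and homogeneous of the least possible degree $\kappa$. That exponent is $\kappa/2+n/4=(1+\alpha)/2$.
\end{lemma}

\begin{proof}
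(i) If $\phi'$ has exponent $\nu'<\nu$, then
\[
\lambda^{-\nu'}\langle|\phi'|,\phi\rangle\le\langle S_\lambda|\phi'|,\phi\rangle=\lambda^{-\nu}\langle|\phi'|,\phi\rangle ,
\]
so $\langle|\phi'|,\phi\rangle=0$.

(ii) By \eqref{eq:mehler} with $\lambda$ large, $v\le C_\e e^{\e|y|^2}$ for every $\e>0$. Define
\[
h(t,x)=t^{d/2}v(x/\sqrt t),\qquad\Theta(t)=t^{-d-n/2}\gamma_th(t).
\]
Then $J_t^-h(t)=t^\nu\phi$ and $J_t^+\Theta(t)=t^{-\nu}\phi$. Since $S_\lambda=S_\lambda^*$, for $t<t'$ we have $h(t)=Q_{t'-t}h(t')$ and $\Theta(t')=Q_{t'-t}\Theta(t)$. Fix $\sigma>0$ and consider
\[
I(t)=\int|h(t+\sigma)-h(t)|\,\big(\Theta(t)+\Theta(t+\sigma)\big)\,dx .
\]
As $Q$ is symmetric and preserves positivity, $I$ is nondecreasing. By scaling,
\[
I(t)=\int|h(1+\sigma/t)-h(1)|\,\big(\Theta(1)+\Theta(1+\sigma/t)\big)\,dx .
\]
This tends to zero as $t\to\infty$, because dilations act continuously on $L^2_\loc$ and the integrand has a Gaussian bound. Hence $I\equiv0$. The second factor in $I(t)$ vanishes only where both $h(t)$ and $h(t+\sigma)$ do, so $h(t+\sigma)=h(t)$ a.e. Thus $h(t)=v$ for all $t$, which proves (ii).

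If $\phi\in\VV$, then $|\phi|\in\VV$ by the variational principle, so (ii) applies to $\phi^+$ and $\phi^-$. Conversely, if $v\ne0$ is invariant and homogeneous of degree $d$, the formula $S_\lambda^*=J_1^-Q_{\lambda-1}(J_\lambda^-)^{-1}$ shows that $e^{-|y|^2/4}v$ is an eigenfunction of exponent $d/2+n/4$.
\end{proof}

\begin{lemma}\label{le:liouville}
If $\Phi\ge0$ satisfies \eqref{eq:profile}, then
\begin{equation}\label{eq:form}
\Phi(t,z)=t^{-n/2}\gamma_t(z)\,v(z/t),
\end{equation}
where $v$ is a finite sum of nonnegative, locally bounded, homogeneous, $Q$-invariant functions.
\end{lemma}

\begin{proof}
The function $\Psi(t)=J_t^+\Phi(t)$ satisfies $\Psi(\lambda t)=S_\lambda\Psi(t)$, so $\Psi(t)=\sum c_it^{-\nu_i}\phi_i$. The bound as $t\to0$ forces $c_i=0$ when $\nu_i>\beta$. Grouping equal exponents, write $\Psi(t)=\sum_{j=1}^rt^{-\mu_j}\varphi_j$, with $\mu_1<\dots<\mu_r$ and $\varphi_j$ an eigenfunction of exponent $\mu_j$. Letting $t\to0$ shows that $\varphi_r\ge0$. By Lemma \ref{le:ground}(i),
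\[
\Psi(t)-t^{-\mu_r}\varphi_r=\ind_{\{\varphi_r=0\}}\Psi(t)\ge0 .
\]
By induction, every $\varphi_j$ is nonnegative. Lemma \ref{le:ground}(ii) now gives \eqref{eq:form} with $v=e^{|y|^2/4}\sum_j\varphi_j$.
\end{proof}

\section{Asymptotics in general domains}\label{se:general}

\begin{lemma}\label{le:product}
Assume {\rm(D)} and {\rm(C)}. Every profile has the form \eqref{eq:form}, with $v$ a $q$-harmonic function. Moreover, uniformly for $x,y\in\KK$,
\begin{equation}\label{eq:product}
p(t,x,y)=\langle W_t^x,W_t^y\rangle_t+o(N(t)^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be given by (C), so that $\Phi^o(1)$ vanishes off $Z$. The operators $Q_\tau$ commute with $\ind_Z$ and are injective on $\Pi L^2$. Hence $\Phi^o(t)$ vanishes off $Z$ for every $t$. By \eqref{eq:compare}, so does any other profile along the sequence. The first claim follows from Lemmas \ref{le:liouville} and \ref{le:harm}(iii).

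It is enough to check \eqref{eq:product} along sequences $t=R_k^2$, $x=x_k$, $y=y_k$ that produce profiles $\Phi$ and $\Phi'$. By the Chapman--Kolmogorov equation and \eqref{eq:form},
\[
\frac{p(R_k^2,x_k,y_k)}{N(R_k^2)^2}\to\int\Phi(\tfrac12)\Phi'(\tfrac12)=2^n\int e^{-2|z|^2}v(2z)v'(2z)\,dz=\langle v,v'\rangle_1 .
\]
The last quantity equals $\langle J_1^+\Phi(1),J_1^+\Phi'(1)\rangle$, which is the limit of $\langle W_t^x,W_t^y\rangle_t/N(t)^2$.
\end{proof}

The next lemma says that $W_t^x$ almost reproduces local harmonic functions.

\begin{lemma}\label{le:repro}
Assume {\rm(D)}. For all large $t$, all $A\ge1$, $x\in\KK$ and $u\in\HH(A\sqrt t)$,
\[
|u(x)-\langle W_t^x,u\rangle_t|\le Ce^{-A^2/100}N(t)\|u\|_t .
\]
\end{lemma}

\begin{proof}
Put $R=A\sqrt t$. In \eqref{eq:duhamel}, take a standard cutoff $\chi$ equal to $1$ on $\BB_{0.9R}$ and supported in $\BB_{0.95R}$. Then $f=0$ on $\BB_{0.9R}$, so \eqref{eq:duhamel} holds pointwise on $\KK$. By Caccioppoli's inequality,
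\[
\|f\|\le CR^{-2}\|u\|\le Ct^{-1}e^{A^2/4}\|u\|_t .
\]
For $0<s\le t$ and $|z|\ge0.9R$ we have
\[
p(s,x,z)\le C(t/s)^\beta N(t)s^{-n/4}e^{-|z|^2/3s}.
\]
This follows from \eqref{eq:gauss} if $s\ge8$, and from $p\le p^0$ and $t^\beta N(t)\ge c$ if $s<8$. Therefore
\[
|u(x)-P_t(\chi u)(x)|\le C\|f\|N(t)\int_0^t(t/s)^\beta e^{-0.26A^2t/s}ds\le Ce^{-A^2/100}N(t)\|u\|_t .
\]
Finally, $P_t(\chi u)(x)=\langle W_t^x,\chi u\rangle_t$, and \eqref{eq:gauss} gives
\begin{equation}\label{eq:tail}
\|W_t^x\ind_{\{|z|\ge0.9R\}}\|_t\le Ce^{-A^2/16}N(t).
\end{equation}
This bounds the error made in removing $\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:iff}: sufficiency}

Let $\mathsf P$ be the orthogonal projection onto $\HH(A\sqrt t)$ for $\langle\cdot,\cdot\rangle_t$. Lemma \ref{le:repro} states that
\[
\|K_{t,A}(x,\cdot)-\mathsf PW_t^x\|_t\le Ce^{-A^2/100}N(t).
\]
Along a sequence $(t,x)=(R_k^2,x_k)$ that produces a profile, the functions $R_k^{n/2}W_t^x(R_k\,\cdot)/N(t)$ converge to $v$ in the norm $\|\cdot\|_1$. Since $v$ is $q$-harmonic, they can be approximated on $\BB_A$ by elements of $\HH_k(A)$, with error tending to zero. With \eqref{eq:tail}, this gives
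\[
\limsup_{t\to\infty}\sup_{x\in\KK}\frac{\|W_t^x-\mathsf PW_t^x\|_t}{N(t)}\le Ce^{-A^2/16}.
\]
The two estimates and Lemma \ref{le:doubling} prove \eqref{eq:iff}, uniformly in the base point on $\KK$. Since $K_{t,A}(x,y)=\langle K_{t,A}(x,\cdot),K_{t,A}(y,\cdot)\rangle_t$ and $p(t,x,y)\asymp N(t)^2$, inequality \eqref{eq:point} follows from \eqref{eq:product}.\qed

\subsection{Proof of Theorem \ref{th:iff}: necessity}

Assume \eqref{eq:iff}. For a large fixed $A$ and all large $t$, both $K_{t,A}(o,o)$ and $K_{t,2A}(o,o)$ are comparable to $\|\psi_o(t)\|^2$. Now $K_{t,2A}$ and $K_{4t,A}$ are reproducing kernels of the same space $\HH(2A\sqrt t)$, for norms that are equivalent with constants depending only on $A$. Hence $\|\psi_o(t)\|\le C\|\psi_o(4t)\|\le C\|\psi_o(2t)\|$, and Lemma \ref{le:doubling} gives (D).

Take a sequence as in (C), and pass to a subsequence with profile $\Phi=\Phi^o$. Put $h_t=\Phi(t)/\gamma_t$. Applying \eqref{eq:iff} at the times $R_k^2t$ shows that every $h_t$ is $q$-harmonic. Use \eqref{eq:green} with $F=\Phi(t)$ and $G=h_t$. It says that $2h_t\,\partial_t\Phi=\dv(h_t^2\nabla\gamma_t)$ in the sense of distributions. Substituting $\Phi=\gamma_th_t$ gives
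\[
\partial_t(h_t^2)+\dv\Big(\frac zt\,h_t^2\Big)=0 .
\]
Thus $h_t(z)=t^{-n/2}v(z/t)$ with $v=h_1$, and \emph{every dilate of $v$ is $q$-harmonic}.

Fix $\lambda>0$. The kernel $\tilde q(t,x,y)=\lambda^nq(\lambda^2t,\lambda x,\lambda y)$ is the blow-down along $\lambda R_k$, and every dilate $h$ of $v$ is $\tilde q$-harmonic as well. Since $0\le h\le Ce^{C|x|^2}$, Lemma \ref{le:harm}(ii) gives $Q_\tau h=\tilde Q_\tau h=h$. Let $f$ have compact support and satisfy $|f|\le h$. We claim that $Y=Q_\tau f-\tilde Q_\tau f$ vanishes.

We have $|Y|\le2h$. With $X=h\nabla Y-Y\nabla h$, identity \eqref{eq:green} gives
\[
\int\rho\,h\,\partial_\tau Y=-\frac12\int\nabla\rho\cdot X .
\]
As $h$ and $Y$ are locally bounded, this extends to compactly supported $\rho\in H^1$. Take $\rho=\chi^2Y/(h+\e)$ with $\chi\in C_c^\infty$, for which
\[
\nabla\rho=\chi^2\frac{X+\e\nabla Y}{(h+\e)^2}+\frac{2\chi Y\nabla\chi}{h+\e}.
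\]
Young's inequality yields
\[
\int\chi^2\frac h{h+\e}\,Y\partial_\tau Y\le\frac12\int Y^2|\nabla\chi|^2+\frac12\int\chi^2\frac{\e\,|\nabla Y||X|}{(h+\e)^2}.
\]
Since $|X|\le h(|\nabla Y|+2|\nabla h|)$, the last term tends to zero with $\e$, by dominated convergence. Also $Y=0$ where $h=0$. Letting $\e\to0$ and then $\chi\uparrow1$, we see that $\|Y\|$ is nonincreasing in $\tau$. The invariance of $h$ implies $\Pi h=\tilde\Pi h=h$, so $\Pi f=\tilde\Pi f=f$, and $\|Y\|\to0$ as $\tau\downarrow0$. This proves the claim.

Choose a nonnegative Borel version of $v$ and let $Z=\{z:\int_0^\infty v(cz)\,dc>0\}$. This is a cone, and by Fubini's theorem each dilate of $v$ vanishes a.e.\ off $Z$. In particular $\mu(Z)=1$. As $h$ ranges over the dilates of $v$, the functions $f$ above span a dense subspace of $L^2(Z)$: a function orthogonal to all of them vanishes a.e.\ on each set $\{v(c\,\cdot)>0\}$, hence on $Z$. Since $|Q_\tau f|\le h$, the operator $Q_\tau$ preserves $L^2(Z)$, and by the claim it agrees there with $\tilde Q_\tau$. As $\lambda$ was arbitrary, (C) holds.\qed

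\section{Asymptotics in domains with a scaling limit}\label{se:limit}

In this section $\Omega$ has a scaling limit $q$, so (C) holds with $Z=\RR^n$. Condition (D) is not assumed and has to be proved. By Lemma \ref{le:compact}, \eqref{eq:kernelS} and \eqref{eq:mehler},
\begin{equation}\label{eq:normconv}
\lim_{t\to\infty}\sup_{2\le\lambda\le4}\|S(\lambda t,t)-S_\lambda\|=0 .
\end{equation}
Let $L_k=S(2^{k+1},2^k)$, $\nu=(1+\alpha)/2$ and $\theta=2^{-\nu}$. By Lemma \ref{le:ground}, $S_2$ acts as $\theta$ on the $m$-dimensional space $\VV$, and has norm $\theta'<\theta$ on $\VV^\perp$. Write $\xi=\xi'+\xi''$ with $\xi'\in\VV$ and $\xi''\in\VV^\perp$, and set
\[
\CC_\delta=\{\xi\in L^2:\|\xi''\|\le\delta\|\xi'\|\},\qquad0<\delta\le1 .
\]

\begin{lemma}\label{le:cones}
Let $0<\delta\le1$ and $0<2\eta<\theta-\theta'$. There is $k_0=k_0(\delta,\eta)$ such that, for $k\ge k_0$ and $L\in\{L_k,L_k^*\}$:
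\begin{enumerate}
\item[(i)] if $\xi\in\CC_\delta$, then $L\xi\in\CC_\delta$ and $\|(L\xi)'\|\ge(\theta-\eta)\|\xi'\|$;
\item[(ii)] if $\xi\notin\CC_\delta$, then $\|(L\xi)''\|\le(\theta'+\eta)\|\xi''\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k_0$ so that $\|L-S_2\|\le\delta\eta/2$. Then
\[
\|(L\xi)'\|\ge\theta\|\xi'\|-\tfrac{\delta\eta}2\|\xi\|,\qquad\|(L\xi)''\|\le\theta'\|\xi''\|+\tfrac{\delta\eta}2\|\xi\| .
\]
Use $\|\xi\|\le2\|\xi'\|$ in case (i), and $\|\xi\|\le2\|\xi''\|/\delta$ in case (ii).
\end{proof}

\begin{lemma}\label{le:forward}
Condition {\rm(D)} holds, and every profile satisfies $J_t^+\Phi(t)=t^{-\nu}\phi$ for some $\phi\in\VV$. In particular, $\dist(\psi_x(t),\VV)=o(N(t))$ uniformly for $x\in\KK$.
\end{lemma}

\begin{proof}
Let $\xi_k=\psi_o(2^k)$, so that $\xi_{k+1}=L_k\xi_k$. Fix $\delta$ and $\eta$. We claim that $\xi_k\in\CC_\delta$ for large $k$. Otherwise, by Lemma \ref{le:cones}(i), $\xi_k\notin\CC_\delta$ for all $k\ge k_0$, and (ii) gives $\|\xi_k\|\le C(\theta'+\eta)^k$.

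Take a nonzero $\phi\in\VV$. For a large $j\ge k_0$, the function $L_{j-1}\phi$ lies in the interior of $\CC_\delta$ and vanishes off $2^{-j/2}\Omega$. By density there is a nonzero $f\in C_c(\Omega)$ with $J^+_{2^j}f\in\CC_\delta$. By (i),
\[
\|J^+_{2^k}P_{2^k-2^j}f\|\ge c(\theta-\eta)^k,\qquad k>j .
\]
But iterating \eqref{eq:harnack} gives $|P_{t-2^j}f|\le Cp(t,o,\cdot)$ for $t\ge2^j+1$. So $\|\xi_k\|\ge c(\theta-\eta)^k$, a contradiction.

Hence $\dist(\xi_k,\VV)=o(\|\xi_k\|)$ and $\|\xi_{k+1}\|/\|\xi_k\|\to\theta$. Since $\|\psi_o\|$ is monotone, Lemma \ref{le:doubling} gives (D). By \eqref{eq:normconv}, $\dist(\psi_o(t),\VV)=o(N(t))$ as $t\to\infty$ through all real values. So $J_t^+\Phi^o(t)=t^{-\nu}\phi^o$ with $\phi^o\in\VV$. For any other profile, \eqref{eq:compare} gives $\|J_t^+\Phi(t)\|\le Ct^{-\nu}$. Letting $t\to0$ in the eigenfunction expansion shows that only the exponent $\nu$ occurs.
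\end{proof}

\begin{lemma}\label{le:backward}
The space $\HH$ has dimension $m$, and the orthogonal projection onto $J_t^-\HH$ converges in norm to the one onto $\VV$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eta$ and let $k_0=k_0(1,\eta)$. Let $\mathcal B$ be the space of sequences $(\xi_k)_{k\ge k_0}$ in $L^2$ with
\[
\xi_k=L_k^*\xi_{k+1},\qquad\limsup_k\|\xi_k\|^{1/k}\le1/\theta .
\]

\emph{Step 1: $\dim\mathcal B=m$.} Every element of $\mathcal B$ satisfies
\begin{equation}\label{eq:incone}
\xi_k\in\CC_\delta\qquad\text{for all }k\ge\max(k_0,k_0(\delta,\eta)).
\end{equation}
Indeed, if $\xi_k\notin\CC_\delta$, Lemma \ref{le:cones} gives $\xi_j\notin\CC_\delta$ and $\|\xi_j''\|\ge(\theta'+\eta)^{k-j}\|\xi_k''\|>0$ for all $j\ge k$. This violates the growth condition. By \eqref{eq:incone} with $\delta=1$ and Lemma \ref{le:cones}(i), the map $(\xi_k)\mapsto\xi'_{k_0}$ from $\mathcal B$ to $\VV$ is injective.

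To see that it is onto, fix $\phi\in\VV$ and $j>k_0$. By (i), the map $\varphi\mapsto(L^*_{k_0}\cdots L^*_{j-1}\varphi)'$ is injective on $\VV$, hence bijective. Let $\varphi_j$ be the preimage of $\phi$, and put $\xi_k^j=L_k^*\cdots L_{j-1}^*\varphi_j$ for $k_0\le k<j$. Then $\xi_k^j\in\CC_1$ and $\|\xi_k^j\|\le2(\theta-\eta)^{k_0-k}\|\phi\|$. The set $\CC_1$ is weakly sequentially closed, since $\VV$ is finite dimensional. A diagonal weak limit as $j\to\infty$ therefore gives $\xi_k\in\CC_1$ with $\xi_k=L_k^*\xi_{k+1}$ and $\xi'_{k_0}=\phi$. The growth condition follows from (i), applied for large $k$ with arbitrarily small $\eta$.

\emph{Step 2: the elements of $\mathcal B$ come from harmonic functions.} Given $(\xi_k)\in\mathcal B$, define $h(t)=P_{2^k-t}(J^-_{2^k})^{-1}\xi_k$ for $0\le t<2^k$. This does not depend on $k$, and $h(t)=P_{t'-t}h(t')$ for $t<t'$. Put $\tau=1+t+|x|^2$, and take the least $k\ge k_0$ with $2^k\ge2\tau$. The Cauchy--Schwarz inequality and $p\le p^0$ give
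\[
|h(t,x)|\le C2^{-kn/4}\|\xi_k\|\le C_\e\tau^{\kappa/2+\e}\qquad\text{for every }\e>0 .
\]
Let $0<\sigma\le1$. The difference $|p(\tau,x,z)-p(\tau+\sigma,x,z)|$ is at most $C\tau^{-1-n/2}$ by \eqref{eq:spec}, and at most $C\tau^{-n/2}e^{-|x-z|^2/4\tau}$ since $p\le p^0$. We bound it by the geometric mean of the two. From
\[
h(t+\sigma,x)-h(t,x)=\int\big(p(\tau,x,z)-p(\tau+\sigma,x,z)\big)h(t+\sigma+\tau,z)\,dz
\]
we then obtain $|h(t+\sigma,x)-h(t,x)|\le C_\e\tau^{(\kappa-1)/2+\e}$.

The sequence $\zeta_k=J^-_{2^k}\big(h(2^k+\sigma)-h(2^k)\big)$ thus satisfies $\zeta_k=L_k^*\zeta_{k+1}$ and $\|\zeta_k\|\le C_\e2^{k(\nu-1/2+\e)}$. Since $\|L_k\|\to2^{-\nu}$, it vanishes identically. Hence $h(t+\sigma)=h(t)$ for all $t$, and $h(t)=u$ does not depend on $t$. We have $P_tu=u$, so $u\in\HH$ by Lemma \ref{le:harm}(iii) applied to the constant sequence. Conversely, by Lemma \ref{le:harm}(ii), each $u\in\HH$ gives an element $(J^-_{2^k}u)$ of $\mathcal B$. Therefore $\HH\cong\mathcal B$.

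\emph{Step 3: convergence.} For $u\in\HH$ we have $J_t^-u=S(2^k,t)^*J^-_{2^k}u$, where $2<2^k/t\le4$. By \eqref{eq:incone} and \eqref{eq:normconv}, for every $\delta$ the whole space $J_t^-\HH$ lies in $\CC_\delta$ once $t$ is large. As $J_t^-\HH$ and $\VV$ have the same dimension, the projections converge.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

For $u\in\HH$ we have $\langle W_t^x,u\rangle_t=P_tu(x)=u(x)$. So the orthogonal projection of $W_t^x$ onto $\HH$, for $\langle\cdot,\cdot\rangle_t$, is exactly $K_t(x,\cdot)$. By Lemmas \ref{le:forward} and \ref{le:backward},
\begin{equation}\label{eq:close}
\|W_t^x-K_t(x,\cdot)\|_t=\dist(\psi_x(t),J_t^-\HH)=o(N(t))
\end{equation}
uniformly on $\KK$. This is the second limit in \eqref{eq:main}. Together with \eqref{eq:product}, it gives
\[
K_t(x,y)=\langle K_t(x,\cdot),K_t(y,\cdot)\rangle_t=p(t,x,y)+o(N(t)^2),
\]
which is the first limit.

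By Lemma \ref{le:forward}, every profile has the form
\begin{equation}\label{eq:top}
\Phi(t)=t^{-\kappa-n/2}\gamma_t\,v,\qquad v\ge0\text{ homogeneous of degree }\kappa .
\end{equation}
If $\Phi$ and $\Phi'$ are profiles for $x$ and $y$ along $R_k$, then
\[
\frac{p(\lambda R_k^2,x,y)}{N(R_k^2)^2}\to\int\Phi(\lambda/2)\Phi'(\lambda/2)=\lambda^{-1-\alpha}\langle v,v'\rangle_1 .
\]
This limit is positive because $p\asymp N^2$. Regular variation follows.\qed

\section{Asymptotics for the exit time}\label{se:exit}

\subsection{Proof of Theorem \ref{th:exit}}

By the Cauchy--Schwarz inequality and \eqref{eq:close},
\[
\int|p(t,x,z)-K_t(x,z)\gamma_t(z)|\,dz\le(2\pi t)^{n/4}\|W_t^x-K_t(x,\cdot)\|_t=o\big(t^{n/4}N(t)\big).
\]
On the other hand, along any sequence that produces a profile, \eqref{eq:top} gives
\[
\frac{\PP_{x_k}(T>\lambda R_k^2)}{R_k^{n/2}N(R_k^2)}\to\int\Phi(\lambda)=\lambda^{-\kappa/2}\int v\gamma_1>0 .
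\]
So $\PP_x(T>t)\asymp t^{n/4}N(t)$ uniformly on $\KK$, and this function is regularly varying with index $-\kappa/2$. The conditional density of $B_{R_k^2}/R_k$ converges in $L^1$ to $v\gamma_1/\int v\gamma_1$. When $m=1$, this limit does not depend on the sequence.\qed

\section{Multicones and other examples}\label{se:examples}

The following criterion for convergence is elementary. Let $V$ be an open cone with Lipschitz opening. Suppose that each compact subset of $V$ eventually lies in $\Omega/R_k$, and that each compact subset of $\RR^n\setminus\overline V$ is eventually disjoint from $\Omega/R_k$. Then $p_{R_k}$ converges to the heat kernel of $V$. Indeed, for almost every starting point, a Brownian path on $[0,t]$ almost surely either stays in $V$ or visits $\RR^n\setminus\overline V$.

If $\Omega$ is star-shaped about the origin, then $p_R$ decreases with $R$. The limit is nonzero as soon as $\Omega$ contains a translate of an open cone, and Theorem \ref{th:main} applies. If $\Omega$ is also convex, the criterion identifies the limit with the interior of the recession cone, so $m=1$ and \eqref{eq:one} holds. If instead the complement of $\Omega$ is star-shaped about the origin, then $p_R$ increases, and Theorem \ref{th:main} applies with no further condition.

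\begin{corollary}\label{co:multi}
Suppose that, outside a ball, $\Omega$ is a disjoint union of finitely many sets $a_j+V_j$, where $V_j$ is the cone over an arbitrary connected open subset of the sphere. Suppose that the least of their characters, $\alpha$, is positive, and let $\mathcal M$ be the set of indices attaining it. For $l\in\mathcal M$, let $v_l$ be the positive harmonic function of degree $\kappa$ in $V_l$, normalized in $L^2$ of the unit sphere and extended by zero. Then there are $u_l\in\HH$ with $\|u_l-v_l(\cdot-a_l)\|_t^2=O(t)$, and \eqref{eq:old} holds uniformly on compact sets.
\end{corollary}

\begin{proof}
The cones $V_j$ are disjoint. A path in $\Omega/R$ that avoids a ball of radius $O(1/R)$ about the origin stays in a single set $a_j/R+V_j$. Points are polar and translations act continuously on $L^2$. Hence $\Omega$ has the scaling limit $\bigcup_jV_j$, with character $\alpha$ and $m=|\mathcal M|$.

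Hardy's inequality $\int\varphi^2/(1+|x|^2)\le C\int|\nabla\varphi|^2$ holds on $C_c^\infty(\Omega)$. This is classical for $n\ge3$; for $n=2$ it holds because the complement of $\Omega$ contains a half-line. Let $F_l=\chi\,v_l(\cdot-a_l)$, where $\chi$ is smooth, vanishes near the given ball, and equals $1$ near infinity. Then $\Delta F_l$, computed in $\Omega$, is in $L^2$ and has bounded support. The Lax--Milgram theorem gives $z_l$, in the completion of $C_c^\infty(\Omega)$ for the Dirichlet norm, with $\Delta z_l=-\Delta F_l$ and $z_l/(1+|x|)\in L^2$. So $u_l=F_l+z_l$ has the stated properties. Since
\[
\|v_l\|_t^2=\int_0^\infty r^{1+2\alpha}e^{-r^2/2t}dr=2^\alpha\Gamma(1+\alpha)t^{1+\alpha},
\]
we get $t^{-1-\alpha}M(t)\to2^\alpha\Gamma(1+\alpha)I$. Thus the $u_l$ form a basis of $\HH$, and Theorem \ref{th:main} gives \eqref{eq:old}.
\end{proof}

\begin{remark}
In an unbounded inner uniform domain with positive harmonic profile $u$, the measure $u^2dx$ is doubling for the inner metric, and $p(t,o,o)$ is comparable to the reciprocal of the measure of the inner ball of radius $\sqrt t$ about $o$ \cite{GS}. So (D) holds above any Lipschitz graph, and there \eqref{eq:iff} is equivalent to (C).

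For example, take $\Omega=\{x_2>|x_1|\sin\log\log(e+|x_1|)\}$. There is no scaling limit, but by the criterion above every blow-down is a wedge. So \eqref{eq:iff} and \eqref{eq:point} hold. By contrast, $\{x_2>|x_1|\sin\log|x_1|\}$ is one of its own blow-downs, is connected, and is not a cone. There (C), and hence \eqref{eq:iff}, fails.
\end{remark}

\subsection{Proof of Theorem \ref{th:example}}

On the strip $\Sigma=\{w\in\mathbb C:|\mathrm{Im}\,w|<\pi/2\}$, define
\[
g(w)=\tfrac18\tanh(w/2)\,\sin\log(w^2+4),\qquad F(w)=\int_0^w\cosh(\zeta/2)\,e^{g(\zeta)}d\zeta .
\]
Both functions are holomorphic near $\overline\Sigma$ and real on the real axis. The function $g$ is odd, $|g|\le\frac18\cosh\frac\pi2<\frac\pi4$, and $g'(w)\to0$ as $|\mathrm{Re}\,w|\to\infty$. Since $|\arg\cosh(w/2)|\le\pi/4$, we have $\mathrm{Re}\,F'>0$ on the convex set $\overline\Sigma$. So $F$ is injective there. Comparing derivatives gives, uniformly in $\overline\Sigma$,
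\begin{equation}\label{eq:F}
F(w)=\pm(1+o(1))\,e^{\pm w/2+g(\mathrm{Re}\,w)}\qquad\text{as }\mathrm{Re}\,w\to\pm\infty .
\end{equation}
Hence $\Omega=F(\Sigma)$ is simply connected and has real analytic boundary. By \eqref{eq:F} and the criterion above, its scaling limit is $V_+\cup V_-$, where $V_\pm=\{\pm x_1>|x_2|\}$. Here $\kappa=\alpha=m=2$.

The functions $u_\pm(F(w))=\mathrm{Re}\,e^{\pm w}$ are positive and harmonic, vanish on $\partial\Omega$, and are $O(1+|z|^2)$. So they form a basis of $\HH$. If $z\in V_\pm$ is fixed and $F(w)=\sqrt t\,z$, then \eqref{eq:F} gives $\mathrm{Re}\,w=\pm\log t+O(1)$. Therefore $g(\mathrm{Re}\,w)=\pm\omega(t)/4+o(1)$, and
\[
t^{-1}e^{\pm\omega(t)/2}u_\pm(\sqrt t\,z)\to\ind_{V_\pm}(z)\,\mathrm{Re}\,z^2\qquad\text{for a.e. }z .
\]
Since $\int_{V_\pm}(\mathrm{Re}\,z^2)^2\gamma_1=2\pi$, dominated convergence gives
\[
M(t)=2\pi t^3\big(\mathrm{diag}(e^{-\omega(t)},e^{\omega(t)})+o(1)\big).
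\]
The asserted formula now follows from Theorem \ref{th:main}. For $x=F(1)$ and $y=F(-1)$ it gives
\[
\frac{p(t,x,x)}{p(t,y,y)}=\frac{\cosh(2+\omega(t))}{\cosh(2-\omega(t))}+o(1),
\]
and the right side does not converge.\qed

\end{document}
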